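# The sharp angular regularity of the initial phase for Einstein data with $L^2$ curvature

Claude

*Autonomous unpublished manuscript*

**Abstract.** The parametrix in the proof of the bounded $L^2$ curvature theorem starts from a phase $u(x,\omega)$, $\omega\in\mathbb S^2$, whose level sets in the initial slice have bounded null expansion. Szeftel constructed such a phase with three bounded derivatives in $\omega$, and indicated $7/2$ as the limit of his construction. We construct one that is bounded in $C^s(\mathbb S^2)$ for every $s<10$, and prove that no phase close to the flat one can be so bounded for $s>10$. The new phase also has all its third spatial derivatives in $L^2$, and the slice need not be maximal.

## 1. Introduction

Let $(\mathbb R^3,g,k)$ be an initial data set, and let $\pi^{ij}=k^{ij}-(\operatorname{tr}k)g^{ij}$. A function $u(x,\omega)$ has lapse $a=|\nabla u|^{-1}$ and unit normal $N=a\nabla u$. Its level sets, the *leaves*, have second fundamental form $\theta$ (extended by $\theta(N,\cdot)=0$), Gauss curvature $K$, connection $\bar\nabla$, and null expansion
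$$\operatorname{tr}\chi=\operatorname{tr}\theta-\pi(N,N).$$

On a leaf $L$, define $H^s(L)$ using $(1-\Delta_L)^{s/2}$. We write $L^p_uL^r$ and $L^p_uH^s$ for mixed norms. Put
$$\|h\|_{\mathcal B}=\|Q_{<0}h\|_{L^\infty_uL^2}+\sum_{j\ge0}2^j\|Q_jh\|_{L^\infty_uL^2}.$$
Here $Q_j=\varphi(-4^{-j}\Delta_L)$ are the geometric Littlewood–Paley projections of [KR], with $|\varphi(t)|\lesssim\min(t,1/t)$.

### Previous results

The first step of the parametrix construction used in [KRS] is to find $u\sim x\cdot\omega$ with $\operatorname{tr}\chi$ bounded, and as regular as possible. To my knowledge, the best result is Szeftel's [S1, Theorems 2.4–2.6 and Proposition 2.11]. He considers smooth data with $\operatorname{tr}k=0$ and
$$\tfrac12\delta\le g\le2\delta,\qquad (g,k)=(\delta,0)\text{ for }|x|\ge2,\qquad \|\mathrm{Ric}\|_2+\|k\|_2+\|\nabla k\|_2\le\varepsilon. \tag{1.1}$$
The vacuum constraints hold except in a smooth gluing annulus. He solves the parabolic equation $\operatorname{tr}\chi=1-a$ and bounds $\operatorname{tr}\chi$ in $L^\infty\cap\mathcal B$. His other estimates are listed in Section 7. The main differences from this paper are the following.

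| | [S1] | This paper |
|---|---|---|
| Bounded $\omega$-derivatives of $u$ | $3$ | every $s<10$; false for $s>10$ |
| Bounded $\omega$-derivatives of $N$ | $2$ | $4$ |
| Bounded $\omega$-derivatives of $a$ | $1$ | $3$ |
| $\nabla_N^2a$ | $L^2_uH^{-1/2}$ | $L^2$ |
| $\operatorname{tr}k=0$ | assumed | not assumed |

According to [S1, Remark 7.5], the most one can hope for from that construction is $s<7/2$ derivatives of $u$.

### New results

We consider data with
$$\|g-\delta\|_{L^\infty}+\|\partial g\|_{H^1}+\|k\|_{H^1}\le\varepsilon. \tag{1.2}$$
As in [S1], the data are qualitatively smooth: $\partial g,k\in H^m$ for all $m$. No constant depends on these higher norms. Set
$$\rho=R_g-|k|^2+(\operatorname{tr}k)^2,\qquad J=\operatorname{div}_g\pi,\qquad \mathcal D=\|(\rho,J)\|_{B^{1/2}_{2,1}}\lesssim\|(\rho,J)\|_{H^1}.$$
Thus $\mathcal D=0$ in vacuum. The symbol $\partial$ denotes coordinate derivatives in $x$, and $\partial_\omega$ denotes derivatives in a fixed finite atlas of $\mathbb S^2$. All estimates are uniform in $\omega$.

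**Theorem 1.** *If (1.2) holds with $\varepsilon$ small, there is a phase $u=x\cdot\omega+v$, with $v,\partial v\to0$ as $|x|\to\infty$, such that:*

**(a)** $\|\operatorname{tr}\chi\|_\infty+\|\operatorname{tr}\chi\|_{\mathcal B}\lesssim\varepsilon+\mathcal D$.

**(b)** $\sup_x\|v(x,\cdot)\|_{C^s}\lesssim_s\varepsilon$ *for $s<10$, and* $\sup_x\|\partial v(x,\cdot)\|_{C^s}\lesssim_s\varepsilon$ *for $s<4$. Moreover,*
$$\sum_{n\le3}\|\partial_\omega^n(a-1)\|_\infty+\sum_{n\le4}\|\partial_\omega^n(N-\omega)\|_\infty\lesssim\varepsilon .$$

**(c)** $\|v\|_{H^3}+\|\partial a\|_{H^1}\lesssim\varepsilon$, *and* $\|\partial_\omega^nv\|_{H^s}\lesssim_s\varepsilon$ *for $n\le10$ and $s<3-n/6$.*

**(d)** $\sum_{n\le2}\|\partial_\omega^n\theta\|_{H^1}+\|\bar\nabla\partial_\omega a\|_{H^1}+\|\nabla_N^2\partial_\omega a\|_{L^2_uH^{-1}}\lesssim\varepsilon$.

**Corollary 2.** *Let smooth data, not necessarily maximal, satisfy (1.1) with $\varepsilon$ small. Then Theorem 1 applies in global harmonic coordinates. The resulting phase satisfies $u-x\cdot\omega\to0$ and all the estimates of [S1, Theorems 2.4–2.6], with $\varepsilon+\mathcal D$ as the bound for $\operatorname{tr}\chi$.*

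The term $\mathcal D$ records the smooth gluing error, which [S1] does not track.

**Theorem 3.** *There is $\eta>0$ with the following property. For any $s>10$, $\varepsilon>0$ and $M<\infty$, there are smooth maximal vacuum data satisfying (1.2) for which no $u\in C^2(B_1\times\mathbb S^2)$ satisfies, throughout the unit ball $B_1$,*
$$|\partial(u-x\cdot\omega)|+|\partial\partial_\omega(u-x\cdot\omega)|\le\eta,\qquad|\operatorname{tr}\chi|\le M,\qquad\|u(x,\cdot)\|_{C^s}\le M. \tag{1.3}$$

So the critical exponent is exactly $10$. The endpoint $s=10$ is left open. These results concern the initial slice; no gain is claimed for the spacetime optical function.

### Method

The constraints force the source term in the equation $\operatorname{tr}\chi=0$ to vanish to second order at frequencies parallel to $N$. Its part at frequency $\lambda$ and within angle $\beta$ of $N$ therefore has size $\lambda^{1/2}\beta^3$ in $L^\infty$. We leave a cone of aperture about $\lambda^{-1/6}$ uncorrected and invert the tangential Laplacian outside it. The $n$-th angular derivative of the correction has size about $\lambda^{-3/2}\beta^{1-n}\approx\lambda^{(n-10)/6}$.

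Inverting a transverse Laplacian outside a small cone, with a gain from a divergence condition, is an idea of Rodnianski and Tao [RT] for the Maxwell–Klein–Gordon equations; see also [KST]. Using the constraints to exchange normal for tangential derivatives is central to [S1]. Here the axis of the cone depends on the unknown. We handle this by a recursion over frequencies, in the spirit of Bony's paralinearization [B] and Nash's smoothing, with a smoothing scale that depends on the angle.

## 2. Preliminaries

The letters $\lambda,\mu,\nu$ range over $\{1,2,4,\dots\}$. Let $S_\lambda$ be the usual smooth radial Fourier cutoff, equal to $1$ for $|\xi|\le\lambda$ and to $0$ for $|\xi|\ge2\lambda$. Put $P_1=S_1$ and $P_\lambda=S_\lambda-S_{\lambda/2}$, so that $\|h\|_{B^s_{2,1}}=\sum\lambda^s\|P_\lambda h\|_2$. The space
$$\mathbb X=B^{3/2}_{2,1}=(H^1,H^2)_{1/2,1}$$
is an algebra contained in $L^\infty$.

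Write $h=\mathcal O_\lambda(X)$ if $\|\partial^mh\|_2\lesssim_m\lambda^mX$ for all $m\ge0$. We use two standard facts.

**(F1)** If $h=\mathcal O_\lambda(X)$, then $\|h\|_{\mathbb X}\lesssim\lambda^{3/2}X$. If $h_\lambda=\mathcal O_\lambda(\lambda^{-s}d_\lambda)$ with $s>0$, then $\|\sum h_\lambda\|_{H^s}\lesssim\|d\|_{\ell^2}$.

**(F2)** A bounded function with gradient in $L^3$ is a multiplier on $H^s$ for $0\le s\le1$. If its gradient is in $H^1$, it is also a multiplier on $H^2$ and on $\mathbb X$.

Following [T], the *envelope* of $h\in H^1$ is
$$d_\lambda=\sum_\nu\min(\lambda/\nu,\nu/\lambda)^{1/100}\,\nu\|P_\nu h\|_2 .$$
It satisfies $\|d\|_{\ell^2}\lesssim\|h\|_{H^1}$ and $d_\mu\le\max(\lambda/\mu,\mu/\lambda)^{1/100}d_\lambda$.

Throughout, $f=(\partial g,\pi)$ and $f_\lambda=P_\lambda f$, and $c_\lambda$ is the envelope of $f$. Thus
$$\|f_\lambda\|_2\le c_\lambda/\lambda,\qquad\sum c_\lambda^2\lesssim\varepsilon^2.$$

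**Lemma 4.** *We have*
$$\sum_\lambda\lambda^{1/2}\|[P_\lambda,\phi]\partial h\|_2\lesssim\|\partial\phi\|_{H^1}\|h\|_{H^1},\qquad\|h_1h_2\|_{B^{1/2}_{2,1}}\lesssim\|h_1\|_{H^1}\|h_2\|_{H^1}.$$

*Proof.* Use the kernel formula for the commutator, with or without an integration by parts. For $1/p+1/r=1/2$ it gives
$$\|[P_\lambda,\phi]\partial h\|_2\lesssim\|\partial\phi\|_p\min\big(\|h\|_r,\ \lambda^{-1}\|\partial h\|_r\big).$$
Normalize both $H^1$ norms to be $1$, and let $d_\lambda$ be the envelope of $w=(\partial\phi,h)$. Write $w^-=S_\lambda w$ and $w^+=w-w^-$. Bernstein's inequality bounds each of
$$\lambda^{-1/2}\|w^-\|_\infty,\quad\lambda^{-1/8}\|w^-\|_8,\quad\lambda^{-3/8}\|\partial w^-\|_{8/3},\quad\lambda\|w^+\|_2,\quad\lambda^{1/4}\|w^+\|_4$$
by $Cd_\lambda$. Use the exponents $(8,8/3)$ for the low–low term, $(4,4)$ for the high–high term, and $2,\infty$ for the mixed terms. Each term is $O(\lambda^{-1/2}d_\lambda^2)$.

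The product is treated in the same way. For the low–low term, use $\|P_\lambda h\|_2\lesssim\lambda^{-1}\|\partial h\|_2$ when $\lambda\ge2$. ∎

## 3. The cancellation given by the constraints

Let $q=(G,p)$ consist of a constant metric and a covector, with $|q-(\delta,\omega)|\le1/10$ for some $\omega\in\mathbb S^2$. Raising indices with $G$, define the following smooth functions of $q$:
$$a=|p|_G^{-1},\qquad N_i=ap_i,\qquad\Pi^{ij}=G^{ij}-N^iN^j,\qquad\mathcal A^{ij}=a\Pi^{ij}.$$
Put $\xi'_i=\Pi_i^j\xi_j$. For symmetric tensors $h,\varpi$, let
$$F(q)(\partial h,\varpi)=\Pi^{ij}N^l\big(\partial_ih_{jl}-\tfrac12\partial_lh_{ij}\big)+N_iN_j\varpi^{ij}.$$
For $u=x\cdot\omega+v$, write $q_\infty=(g,du)$. Since $\operatorname{tr}\theta=a\Pi^{ij}\nabla^2_{ij}u$, we have
$$\operatorname{tr}\chi=\mathcal A^{ij}(q_\infty)\partial_i\partial_jv-F(q_\infty)f. \tag{3.1}$$

The constraints linearized at $G$ are
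$$\rho_0=(G^{il}G^{jr}-G^{ij}G^{lr})\partial_i\partial_jh_{lr},\qquad J_0^i=\partial_j\varpi^{ij}.$$
Write these as $(\rho_0,J_0)=\mathcal C(G)\partial(\partial h,\varpi)$. The difference $\mathcal C(g)\partial f-(\rho,J)$ is quadratic in $f$, with coefficients smooth in $g$. Lemma 4 and (F2) therefore give
$$\sum_\lambda\lambda^{1/2}\|\mathcal C(g)\partial f_\lambda\|_2\lesssim\mathcal D+\varepsilon^2. \tag{3.2}$$

**Lemma 5.** *There are real linear forms $M^{ij}(q)$ and $U^j(q)$, smooth in $q$, such that for constant $q$ and $\lambda\ge2$,*
$$F(q)f_\lambda=\mathfrak m(D,q)f_\lambda+\mathfrak l(D,q)\,\mathcal C(G)\partial f_\lambda,\qquad\mathfrak m=\frac{\xi_i'\xi_j'M^{ij}}{|\xi|_G^2},\quad\mathfrak l=\frac{\mathrm i\,\xi_jU^j}{|\xi|_G^2}.$$

*Proof.* Use $G$-orthonormal coordinates with $N=e_3$, and let $A,B\in\{1,2\}$. Then
$$F=\partial_Ah_{A3}-\tfrac12\partial_3h_{AA}+\varpi_{33}.$$
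Direct expansion gives
$$2\partial_3\big(\partial_Ah_{A3}-\tfrac12\partial_3h_{AA}\big)=\rho_0-\partial_A\partial_B(h_{AB}-\delta_{AB}\operatorname{tr}h),$$
$$\partial_3^2\varpi_{33}=\partial_3J_0^3-\partial_AJ_0^A+\partial_A\partial_B\varpi_{AB}.$$
Hence
$$\Delta_GF=\partial_A\partial_B\Big[\delta_{AB}F-\tfrac12\partial_3(h_{AB}-\delta_{AB}\operatorname{tr}h)+\varpi_{AB}\Big]+\partial_3\big(\tfrac12\rho_0+J_0^3\big)-\partial_AJ_0^A.$$
The bracket is linear in $(\partial h,\varpi)$. Every term is a contraction with $G$, $N$ and $\Pi$, so the coefficients are smooth in $q$. Take $(h,\varpi)=(P_\lambda g,P_\lambda\pi)$ and invert $\Delta_G$. ∎

## 4. Construction of the phase

### 4.1 Symbols with a variable axis

For $\lambda\ge2$, let $\beta_\lambda$ be the largest power of $2$ not exceeding $\lambda^{-1/6}/\log_2\lambda$. Set $\beta_1=1$.

When $\lambda$ is fixed, we write $\beta=\beta_\lambda$, let $\alpha\in[\beta,1]$ be dyadic, and put $\mu=\lambda\alpha$. There are $O(\log\lambda)$ such angles, and
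$$\mu\gtrsim\lambda^{4/5},\qquad\mu^{-1/2}\beta^{-2}\lesssim\lambda^{-1/15}. \tag{4.1}$$

Let $\tau=|\xi'|_G^2/|\xi|_G^2$. The class $\mathcal S_\alpha$ consists of symbols $b(\xi,q)$ supported in $\{\lambda/4\le|\xi|\le4\lambda,\ \tau\le2\alpha^2\}$ and satisfying
$$|\partial_\xi^m\partial_q^lb|\lesssim_{m,l}(\lambda\alpha)^{-m}\alpha^{-l}.$$
In the subclass $\mathcal S_\alpha^\circ$ we also require $\tau\ge\alpha^2/4$ on the support. Both classes are preserved by $\alpha\partial_q$, and by multiplication by smooth functions of $\xi/\lambda$, $\xi'/(\lambda\alpha)$ and $q$.

For a map $z(x)$ into the parameter set, define
$$b[z](x)=(2\pi)^{-3}\int e^{\mathrm ix\cdot\xi}\,b(\xi,z(x))\,\widehat{f_\lambda}(\xi)\,d\xi .$$

**Lemma 6.** *Let the maps $z_\alpha$ take values in one ball $\{|q-(\delta,\omega)|\le1/10\}$, and suppose that*
$$|z_\alpha(x)-z_{\alpha'}(y)|\lesssim\lambda^{-2/5}\qquad\text{for }|x-y|\le2\lambda^{-4/5}.$$
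*Then, for $b_\alpha\in\mathcal S_\alpha$,*
$$\|b_\alpha[z_\alpha]\|_2\lesssim\|f_\lambda\|_2,\qquad\|b_\alpha[z_\alpha]\|_\infty\lesssim\lambda^{3/2}\alpha\|f_\lambda\|_2 .$$
*If $b_\alpha\in\mathcal S^\circ_\alpha$ for all $\alpha$, then also $\|\sum_\alpha b_\alpha[z_\alpha]\|_2\lesssim\|f_\lambda\|_2$.*

*Proof.* The $\xi$-support has measure $O(\lambda^3\alpha^2)$, so Cauchy–Schwarz gives the $L^\infty$ bound.

The kernels of $b_\alpha(D,q)$ and $\alpha\partial_qb_\alpha(D,q)$ are bounded, uniformly in $q$ and for every $R$, by
$$C_R\lambda^3\alpha^2(1+\lambda\alpha|y|)^{-R}.$$
This majorant has integral $O(\alpha^{-1})$. Its integral over $|y|\ge\lambda^{-4/5}$ is $O(\lambda^{-1})$ for large $R$, because $\lambda^{1/5}\alpha\gtrsim\lambda^{1/30}/\log\lambda$.

Tile $\mathbb R^3$ by cubes $I$ of side $\lambda^{-4/5}$. Let $q_I$ be the value of one of the $z_\alpha$ at the centre of $I$. On $I$,
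$$\Big|\sum_\alpha b_\alpha[z_\alpha]-\sum_\alpha b_\alpha(D,q_I)(1_{3I}f_\lambda)\Big|\le\mathcal K*|f_\lambda|,$$
where $\mathcal K$ is independent of $I$ and
$$\|\mathcal K\|_1\lesssim\sum_\alpha(\lambda^{-2/5}\alpha^{-2}+\lambda^{-1})\lesssim1.$$
For symbols in $\mathcal S_\alpha^\circ$, the supports of the $b_\alpha(\cdot,q_I)$ have bounded overlap, so their sum is bounded. Apply Plancherel's theorem and sum the squares over $I$. The same argument applies to a single symbol in $\mathcal S_\alpha$. ∎

### 4.2 The recursion

Choose a smooth $\psi$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. Choose a smooth radial $\psi_0$ supported in $1/4\le|\xi|\le4$ and equal to $1$ on $1/2\le|\xi|\le2$. For $\beta<\alpha\le1$, set
$$\mathfrak m_{\lambda,\alpha}=\psi_0(\xi/\lambda)\big[\psi(\tau/\alpha^2)-\psi(4\tau/\alpha^2)\big]\mathfrak m\ \in\ \alpha^2\mathcal S^\circ_\alpha,$$
$$b_{\lambda,\alpha}=-\frac{\mathfrak m_{\lambda,\alpha}}{\mathcal A^{ij}\xi_i\xi_j}\ \in\ \lambda^{-2}\mathcal S^\circ_\alpha,\qquad e_\lambda=\psi_0(\xi/\lambda)\psi(\tau/\beta^2)\mathfrak m\ \in\ \beta^2\mathcal S_\beta .$$
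Then $\mathfrak m=e_\lambda+\sum_\alpha\mathfrak m_{\lambda,\alpha}$ on the spectrum of $f_\lambda$. Define
$$q_\mu=\Big(S_\mu g,\ \omega+S_\mu\sum_{2\le\nu<\mu}dv_\nu\Big),\qquad v_{\lambda,\alpha}=b_{\lambda,\alpha}[q_{\lambda\alpha}],\qquad v_\lambda=\sum_{\beta<\alpha\le1}v_{\lambda,\alpha},$$
and let $v=\sum_{\lambda\ge2}v_\lambda$. The function $v_\lambda$ depends only on the $v_\nu$ with $\nu<\lambda$. It is real, because the symbols are real and even in $\xi$.

**Proposition 7.** *For small $\varepsilon$ the recursion is well defined. For $n\le10$ and all $m$,*
$$\|\partial^m\partial_\omega^nv_\lambda\|_2\lesssim_m\lambda^{m-2}\beta_\lambda^{-n}\|f_\lambda\|_2, \tag{4.2}$$
$$\|\partial^m\partial_\omega^nv_\lambda\|_\infty\lesssim_m\lambda^{m-1/2}\beta_\lambda^{1-n}(\log\lambda)\|f_\lambda\|_2\qquad(n\ge1). \tag{4.3}$$
*The same bounds hold for each $v_{\lambda,\alpha}$. Moreover,*
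$$\|q_\mu-(\delta,\omega)\|_\infty\lesssim\varepsilon,\qquad\|\partial_\omega^nq_\mu\|_\infty\lesssim\beta_\mu^{-(n-2)_+}, \tag{4.4}$$
$$\|\partial^m\partial_\omega^nq_\mu\|_\infty\lesssim_mc_\mu\,\mu^{m-1/2}\beta_\mu^{-n}\qquad(m\ge1), \tag{4.5}$$
$$\|\partial_\omega^n(q_{\mu'}-q_\mu)\|_{\mathbb X}\lesssim c_\mu\,\mu^{-1/2}\beta_\mu^{-n}\qquad(\mu'\ge\mu,\ n\le2). \tag{4.6}$$

*Proof.* Suppose that (4.2) holds at all frequencies $\nu<\lambda$, for $m\le4$ and $n\le10$, with a constant $C_*\ge1$. We assume that $C_*\varepsilon$ is small.

*Step 1: the coefficients.* By Sobolev interpolation,
$$\|\partial^m\partial_\omega^nv_\nu\|_\infty\lesssim C_*c_\nu\,\nu^{m-3/2}\beta_\nu^{-n}\qquad(m=1,2).$$
Also $\|S_\mu\partial g\|_\infty\lesssim\mu^{1/2}c_\mu$ and $\sum_\nu\nu^{-1/2}\beta_\nu^{-2}<\infty$. Summing over $\nu<\mu$ gives (4.4) and the case $m=1$ of (4.5). Bernstein's inequality gives the higher $m$.

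Next,
$$q_{2\mu}-q_\mu=\Big(P_{2\mu}g,\ S_{2\mu}dv_\mu+P_{2\mu}\sum_{\nu<\mu}dv_\nu\Big),$$
where $v_1=0$. Use $\|P_{2\mu}dh\|_2\lesssim\mu^{-3}\|\partial^4h\|_2$ in the last sum. This gives
$$\|\partial_\omega^n(q_{2\mu}-q_\mu)\|_2\lesssim C_*c_\mu\,\mu^{-2}\beta_\mu^{-n}.$$
The difference has frequencies at most $4\mu$, so (F1) and summation give (4.6).

We have obtained (4.4)–(4.6) for $\mu,\mu'\le\lambda$, with $C_*\varepsilon$ and $C_*c_\mu$ in place of $\varepsilon$ and $c_\mu$. In Step 2 we use only that these quantities are small, so the constants there do not depend on $C_*$.

Compare each $q_{\lambda\alpha}$ with $q_{\mu_0}$, where $\mu_0\sim\lambda^{4/5}$. By (4.5) and (4.6), Lemma 6 applies to the maps $q_{\lambda\alpha}$ and to their convex combinations.

*Step 2: the next correction.* Let $b\in\mathcal S_\alpha^\circ$ and $\mu=\lambda\alpha$. By the chain rule, $\partial^m\partial_\omega^n(b[q_\mu])$ is a finite linear combination of terms
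$$(\xi^{m_0}\partial_q^lb)[q_\mu]\ \prod_{i=1}^l\partial^{m_i}\partial_\omega^{n_i}q_\mu, \tag{4.7}$$
where $m_0+\sum m_i=m$, $\sum n_i=n$ and $m_i+n_i\ge1$. Call a term *principal* if $m_0=m$, that is, if no spatial derivative falls on $q_\mu$.

Each $\partial_q$ costs $\alpha^{-1}$, which we attach to the corresponding factor:
$$\alpha^{-1}\|\partial^{m_i}\partial_\omega^{n_i}q_\mu\|_\infty\lesssim\begin{cases}(\beta/\alpha)\,\beta^{-n_i},&m_i=0,\\ \mu^{-1/2}\lambda^{m_i}\beta^{-n_i},&m_i\ge1.\end{cases}$$
By Lemma 6,
$$\|\text{non-principal term}\|_2\lesssim\mu^{-1/2}\lambda^m\beta^{-n}\|f_\lambda\|_2. \tag{4.8}$$
Since $\mu^{-1/2}\lesssim\beta$, every term with $l\ge1$ has $L^2$ norm $\lesssim(\beta/\alpha)\lambda^m\beta^{-n}\|f_\lambda\|_2$. The $L^\infty$ bounds are these $L^2$ bounds multiplied by $\lambda^{3/2}\alpha$.

Apply this with $b=\lambda^2b_{\lambda,\alpha}$ and sum over $\alpha$. The only term not covered has $l=n=0$, and its sum over $\alpha$ is controlled by the last assertion of Lemma 6. This proves (4.2) and (4.3) with constants independent of $C_*$. Choosing first $C_*$ and then $\varepsilon$ closes the induction. ∎

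### 4.3 First consequences

Since $\|f_\lambda\|_2$ decays rapidly, the series for $v$ converges with all $x$-derivatives and ten $\omega$-derivatives. The bounds on $v$ in Theorem 1(c) follow from (4.2) and (F1). In particular, $v,\partial v\to0$ at infinity.

By (4.2) and (4.3), for $1\le n\le10$,
$$\|v_\lambda(x,\cdot)\|_{C^n}\lesssim\varepsilon\lambda^{(n-10)/6}\log^n\lambda,\qquad\|\partial v_\lambda(x,\cdot)\|_{C^n}\lesssim\varepsilon\lambda^{(n-4)/6}\log^n\lambda .$$
Interpolating between consecutive integers and summing over $\lambda$ proves the two Hölder bounds in Theorem 1(b).

We also have $q_\mu\to q_\infty$ and $\|\partial q_\mu\|_{H^1}+\|\partial q_\infty\|_{H^1}\lesssim\varepsilon$, and (4.6) holds with $\mu'=\infty$. Consequently, if $\Phi$ is smooth, $\mu\le\lambda$ and $h=\mathcal O_\lambda(X)$, then
$$\|(\Phi(q_\infty)-\Phi(q_\mu))h\|_{H^m}\lesssim\mu^{-1/2}\lambda^mX\qquad(m=0,1). \tag{4.9}$$
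When the derivative falls on the coefficient, use its $L^6$ bound together with $\|h\|_3\lesssim\lambda^{1/2}X$.

The map $x\mapsto x+v\omega$ is a bi-Lipschitz diffeomorphism that takes the leaves to parallel planes. Such maps preserve $H^s$ for $0\le s\le1$. The Euclidean trace inequalities therefore give
$$\begin{gathered}\|h\|^2_{L^\infty_uL^2}\lesssim\|h\|_2\|\partial h\|_2,\qquad\|h\|_{L^\infty_uL^2}\lesssim\|h\|_{H^{3/4}},\\ \|h\|_{L^\infty_uL^4}+\|h\|_{L^\infty_uH^{1/2}}\lesssim\|h\|_{H^1},\qquad\|h\|_{L^2_uH^{1/2}}\lesssim\|h\|_{H^{1/2}}.\end{gathered} \tag{4.10}$$

In particular, $\partial q_\infty\in L^\infty_uL^4$. Hence the map $X\mapsto\operatorname{div}_L(\Pi X)$, acting on Cartesian components, is bounded from $L^2(L)$ to $H^{-1}(L)$ and from $H^1(L)$ to $L^2(L)$. Interpolating, and taking $X=\bar\nabla h$, gives
$$\|h\|_{H^{3/2}(L)}\lesssim\|h\|_{L^2(L)}+\|\bar\nabla h\|_{H^{1/2}(L)}. \tag{4.11}$$

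## 5. The null expansion

We prove Theorem 1(a). By (3.1) and Lemma 5,
$$\operatorname{tr}\chi=-F(q_\infty)f_1+\sum_{\lambda\ge2}\Big(I_\lambda+\sum_\alpha I_{\lambda,\alpha}-R_\lambda-E_\lambda\Big),$$
where
$$\begin{aligned}I_\lambda&=(\mathcal A(q_\infty)-\mathcal A(q_\lambda))\partial^2v_\lambda-(F(q_\infty)-F(q_\lambda))f_\lambda,\\ I_{\lambda,\alpha}&=\mathcal A(q_\lambda)\partial^2v_{\lambda,\alpha}-\mathfrak m_{\lambda,\alpha}[q_\lambda],\\ R_\lambda(x)&=\big(\mathfrak l(D,q)\,\mathcal C(G)\partial f_\lambda\big)(x)\big|_{q=q_\lambda(x)},\\ E_\lambda&=e_\lambda[q_\lambda].\end{aligned}$$
We first show that all terms except the $E_\lambda$ are summable in $\mathbb X$.

**The terms $F(q_\infty)f_1$ and $I_\lambda$.** By (F2), $\|F(q_\infty)f_1\|_{\mathbb X}\lesssim\varepsilon$. Each coefficient in $I_\lambda$ is $q_\infty-q_\lambda$ times a multiplier on $\mathbb X$. The algebra property, (4.2) and (4.6) give
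$$\|I_\lambda\|_{\mathbb X}\lesssim\lambda^{-1/2}c_\lambda\cdot\lambda^{3/2}\|f_\lambda\|_2\le c_\lambda^2.$$

**The terms $I_{\lambda,\alpha}$.** Write $\mu=\lambda\alpha$, $b=b_{\lambda,\alpha}$ and $d=q_\lambda-q_\mu$. By (4.6) and Bernstein's inequality, $\|\partial^md\|_\infty\lesssim\lambda^m\mu^{-1/2}c_\mu$. We claim that
$$I_{\lambda,\alpha}=\mathcal O_\lambda\big(\alpha\mu^{-1/2}c_\mu\|f_\lambda\|_2\big). \tag{5.1}$$

Lemma 6 and (4.5) show that $\tilde b[q_\mu+td]=\mathcal O_\lambda(\|f_\lambda\|_2)$ for $\tilde b\in\mathcal S_\alpha$ and $0\le t\le1$. Multiplication by a smooth function of $(q_\mu,q_\lambda)$ preserves $\mathcal O_\lambda$ bounds. Recall also that $\mu^{-1/2}\lesssim\alpha$. We split $I_{\lambda,\alpha}$ into three parts.

The first part is
$$\mathfrak m_{\lambda,\alpha}[q_\mu]-\mathfrak m_{\lambda,\alpha}[q_\lambda]=-d\cdot\int_0^1(\partial_q\mathfrak m_{\lambda,\alpha})[q_\mu+td]\,dt.$$
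It satisfies (5.1), because $\partial_q\mathfrak m_{\lambda,\alpha}\in\alpha\mathcal S_\alpha$.

The second part is $\mathcal A(q_\mu)\partial^2v_{\lambda,\alpha}-\mathfrak m_{\lambda,\alpha}[q_\mu]$. Its principal term cancels by the definition of $b$. What remains is
$$2(\mathrm i\mathcal A^{ij}\xi_i\partial_qb)[q_\mu]\,\partial_jq_\mu+(\mathcal A^{ij}\partial_qb)[q_\mu]\,\partial_i\partial_jq_\mu+(\mathcal A^{ij}\partial_q^2b)[q_\mu](\partial_iq_\mu,\partial_jq_\mu).$$
Since $\mathcal A^{ij}\xi_i=a\xi'^j$, the three symbols lie in $\lambda^{-1}\mathcal S_\alpha$, $\lambda^{-2}\alpha^{-1}\mathcal S_\alpha$ and $\mu^{-2}\mathcal S_\alpha$. By (4.5), the sizes of the three terms relative to $\|f_\lambda\|_2$ are
$$\lambda^{-1}\mu^{1/2}c_\mu,\qquad\lambda^{-2}\alpha^{-1}\mu^{3/2}c_\mu,\qquad\mu^{-1}c_\mu^2.$$
The first two equal $\alpha\mu^{-1/2}c_\mu$, and the third is bounded by a constant times this.

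The third part is $(\mathcal A(q_\lambda)-\mathcal A(q_\mu))\partial^2v_{\lambda,\alpha}$. By Taylor's formula and (4.8), it equals
$$-d\cdot\big((\partial_q\mathcal A^{ij})\xi_i\xi_jb\big)[q_\mu]+\mathcal O_\lambda(\mu^{-1}c_\mu\|f_\lambda\|_2).$$
Every term of $(\partial_q\mathcal A^{ij})\xi_i\xi_j=\partial_q(a|\xi'|_G^2)$ contains a factor $\xi'$. The displayed symbol therefore lies in $\alpha\mathcal S_\alpha$. This proves (5.1).

By (F1),
$$\|I_{\lambda,\alpha}\|_{\mathbb X}\lesssim\alpha^{1/2}c_\mu c_\lambda\lesssim\alpha^{1/4}c_\lambda^2.$$
The sum over $\alpha$ and $\lambda$ is $O(\varepsilon^2)$.

**The terms $R_\lambda$.** We can write
$$R_\lambda(x)=\lambda^2\int\mathcal K\big(\lambda(x-y),q_\lambda(x)\big)\,\mathcal C(S_\lambda g(x))\,\partial f_\lambda(y)\,dy,$$
where $\mathcal K(\cdot,q)$ is a Schwartz function depending smoothly on $q$. By (4.5) and (4.6),
$$\big|\partial_x^m\big[\mathcal C(S_\lambda g(x))-\mathcal C(g(y))\big]\big|\lesssim\lambda^{m-1/2}c_\lambda(1+\lambda|x-y|).$$
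Young's inequality gives
$$R_\lambda=\mathcal O_\lambda\big(\lambda^{-1}\|\mathcal C(g)\partial f_\lambda\|_2+\lambda^{-3/2}c_\lambda^2\big).$$
By (3.2) and (F1), $\sum\|R_\lambda\|_{\mathbb X}\lesssim\mathcal D+\varepsilon^2$.

**The embedding $\mathbb X\subset\mathcal B$.** We have $\|Q_jh\|_{L^2(L)}\lesssim2^{-js}\|h\|_{H^s(L)}$ for $0\le s\le2$. By (4.10), (4.11) and (F2),
$$2^j\|Q_jP_\lambda h\|_{L^\infty_uL^2}\lesssim\min(2^{j/2}\lambda,\ 2^{-j/2}\lambda^2)\|P_\lambda h\|_2 .$$
The sum over $j$ is $O(\lambda^{3/2}\|P_\lambda h\|_2)$, and (4.10) controls the $Q_{<0}$ term. Thus the terms treated so far contribute $O(\varepsilon+\mathcal D)$ in $L^\infty\cap\mathcal B$.

**The uncorrected cone.** Lemma 6 gives
$$\|E_\lambda\|_\infty\lesssim\lambda^{1/2}\beta^3c_\lambda\lesssim\varepsilon(\log\lambda)^{-3},$$
which is summable over dyadic $\lambda$.

For the $\mathcal B$ norm, note that $E_\lambda=\mathcal O_\lambda(\beta^2c_\lambda/\lambda)$. Since $\lambda^{-1/2}\lesssim\beta^2$,
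$$\Pi(q_\lambda)\partial E_\lambda=(\mathrm i\xi'e_\lambda)[q_\lambda]+(\partial_qe_\lambda)[q_\lambda]\,\Pi(q_\lambda)\partial q_\lambda=\mathcal O_\lambda(\beta^3c_\lambda).$$
By (4.9), $\|\bar\nabla E_\lambda\|_{H^m}\lesssim\lambda^m\beta^3c_\lambda$ for $m=0,1$. Then (4.10) and (4.11) give
$$\|E_\lambda\|_{L^\infty_uH^1}\lesssim\lambda^{1/2}\beta^3c_\lambda,\qquad\|E_\lambda\|_{L^\infty_uH^{3/2}}\lesssim\lambda\beta^3c_\lambda .$$
Therefore
$$\|E_\lambda\|_{\mathcal B}\lesssim\beta^3c_\lambda\sum_{j\ge0}\min(\lambda^{1/2},2^{-j/2}\lambda)\lesssim\varepsilon(\log\lambda)^{-2}.$$
This is summable too, which proves Theorem 1(a). ∎

## 6. Tangential estimates and the end of the proof of Theorem 1

Let $T_1(q)$ apply $\Pi$ to one index of a two-tensor, and let $T_2(q)$ apply it to both.

**Lemma 8.**

1. $\|T_n(q_\infty)\partial^2\partial_\omega^nv\|_{H^1}\lesssim\varepsilon$ *for $n=1,2$.*
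2. *Each component of $\partial^3\partial_\omega v$ has the form $W_0+\Pi^{ij}(q_\infty)\partial_iW_j$, with $\sum_{j=0}^3\|W_j\|_2\lesssim\varepsilon$.*
3. $\|\Pi(q_\infty)\partial\partial_\omega^4v\|_\infty\lesssim\varepsilon$.

*Proof.* (1) Let $Y_\lambda=\sum_\alpha T_n(q_\mu)\partial^2\partial_\omega^nv_{\lambda,\alpha}$, where $\mu=\lambda\alpha$. Expand $\partial^mY_\lambda$ using (4.7). By (4.1), (4.5) and (4.8), a term in which a spatial derivative falls on $q_\mu$ has $L^2$ norm $O(\lambda^{m-1/15}\|f_\lambda\|_2)$.

In each remaining term, the $n$ factors $\xi'$ compensate for the $l\le n$ derivatives in $q$. Such a term has the form
$$\lambda^m\,\tilde b_\alpha[q_\mu]\prod_i\partial_\omega^{n_i}q_\mu,\qquad\tilde b_\alpha\in\mathcal S_\alpha^\circ .$$
By (4.6), we may replace the product by $\prod_i\partial_\omega^{n_i}q_\lambda$, with an error of the same size as before. The new product is bounded and independent of $\alpha$. Lemma 6 now gives $Y_\lambda=\mathcal O_\lambda(\|f_\lambda\|_2)$, so $\|\sum Y_\lambda\|_{H^1}\lesssim\varepsilon$.

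Finally, by (4.9), replacing $T_n(q_\mu)$ by $T_n(q_\infty)$ costs $O(\mu^{-1/2}\beta^{-2}c_\lambda)$ in $H^1$. This is summable over $\lambda$ and $\alpha$ by (4.1).

(2) The principal term of $\partial^3\partial_\omega v_{\lambda,\alpha}$ is $\tilde b[q_\mu]\cdot\partial_\omega q_\mu$, with $\tilde b\in\lambda\alpha^{-1}\mathcal S^\circ_\alpha$. Set
$$W_j^{\lambda,\alpha}=\big(-\mathrm i\xi'_j|\xi'|_G^{-2}\tilde b\big)[q_\mu]\cdot\partial_\omega q_\mu=\mathcal O_\lambda(\alpha^{-2}\|f_\lambda\|_2).$$
Then $\Pi^{ij}(q_\mu)\partial_iW_j^{\lambda,\alpha}$ has that same principal term. By (4.5), (4.8) and (4.9),
$$\big\|\partial^3\partial_\omega v_{\lambda,\alpha}-\Pi^{ij}(q_\infty)\partial_iW_j^{\lambda,\alpha}\big\|_2\lesssim\mu^{-1/2}\beta^{-2}c_\lambda .$$
Both these errors and the $W_j^{\lambda,\alpha}$ are summable in $L^2$.

(3) By Lemma 6 and (4.4), a principal term of $\Pi(q_\mu)\partial\partial_\omega^4v_{\lambda,\alpha}$ is bounded by
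$$C\lambda^{-1/2}c_\lambda\,\alpha^{2-l}\prod_{i=1}^l\beta^{-(n_i-2)_+}\lesssim\lambda^{-1/2}\beta^{-2}c_\lambda,$$
since $\sum n_i=4$. The non-principal terms, and the replacement of $\Pi(q_\mu)$ by $\Pi(q_\infty)$, cost
$$C\lambda^{-1/2}\mu^{-1/2}\beta^{-4}c_\lambda\lesssim\lambda^{-1/2}\beta^{-2}c_\lambda.$$
These bounds are summable. ∎

We can now finish the proof of Theorem 1. The quantities $a-1$ and $N-\omega$ are smooth functions of $(g,\omega,dv)$ that vanish when $g=\delta$ and $dv=0$. Their first three angular derivatives are therefore $O(\varepsilon)$ by Section 4.3. The only additional term in the fourth derivative of $N$ is $\mathcal A^{ij}\partial_j\partial_\omega^4v$, which Lemma 8(3) controls. This completes (b).

The Sobolev bounds on $v$ give
$$\|\partial q_\infty\|_{H^1}+\|\partial\partial_\omega q_\infty\|_{H^{3/4}}+\|\partial\partial_\omega^2q_\infty\|_{H^{1/2}}\lesssim\varepsilon.$$
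Since $H^{1/2}\subset L^3$, every smooth function of $(q_\infty,\partial_\omega q_\infty,\partial_\omega^2q_\infty)$ is a multiplier on $H^s$ for $0\le s\le1$. The chain rule then gives
$$\|\partial a\|_{H^1}+\|\partial\partial_\omega a\|_{H^{3/4}}+\|\partial\partial_\omega^2a\|_{H^{1/2}}\lesssim\varepsilon. \tag{6.1}$$
This completes (c).

For (d), differentiate
$$\theta=a\,T_2(q_\infty)(\partial^2v-\Gamma\cdot du)$$
at most twice in $\omega$, where $\Gamma$ denotes the Christoffel symbols. Each resulting term is an $H^1$ multiplier times one of
$$\partial^2v,\qquad\partial g,\qquad T_1\partial^2\partial_\omega v,\qquad T_2\partial^2\partial_\omega^2v.$$
The same is true of $\bar\nabla\partial_\omega a$. Lemma 8(1) gives the $H^1$ bounds in (d).

Since $H^{3/4}\subset L^4$, the function $\nabla_N^2\partial_\omega a$ equals a smooth function of $q_\infty$ times $\partial^3\partial_\omega v$, up to $O(\varepsilon)$ in $L^2$. By Lemma 8(2), it remains to estimate terms $XW$, where $\|W\|_2\lesssim\varepsilon$ and $X$ is a bounded vector field tangent to the leaves with $|\operatorname{div}_LX|\lesssim|\partial q_\infty|$. Integration by parts gives
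$$\Big|\int_Lh\,XW\Big|\lesssim\|W\|_{L^2(L)}\big(\|\bar\nabla h\|_{L^2(L)}+\|\partial q_\infty\|_{L^4(L)}\|h\|_{L^4(L)}\big).$$
Hence $\|XW\|_{H^{-1}(L)}\lesssim\|W\|_{L^2(L)}$. Squaring and integrating in $u$ completes the proof of Theorem 1. ∎

## 7. Proof of Corollary 2

**Harmonic coordinates.** This step is standard, and we include it for completeness. Use the Lax–Milgram theorem to solve $\Delta_gy^i=0$ with $y^i-x^i\in\dot H^1$. Outside $B_2$, the function $y^i-x^i$ is harmonic and has zero flux. It is therefore $O(|x|^{-2})$, with corresponding decay for its derivatives.

Let $M_0=\max_i\|\nabla y^i\|_\infty$, which is finite. Bochner's formula reads $\Delta\nabla y^i=\mathrm{Ric}(\nabla y^i)$. In dimension three, $|\mathrm{Rm}|\lesssim|\mathrm{Ric}|$. Integrating by parts and commuting derivatives gives
$$\|\nabla^3y\|_2^2\lesssim\int\Big(|\mathrm{Ric}|^2|\nabla y|^2+|\mathrm{Ric}||\nabla^2y|^2\Big)\lesssim\varepsilon^2M_0^2+\varepsilon\|\nabla^2y\|_6^2.$$
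By Sobolev's inequality, $\|\nabla^3y\|_2+\|\nabla^2y\|_6\lesssim\varepsilon M_0$.

The mean value property and the Kelvin transform now give $|\partial^2y|\lesssim\varepsilon M_0|x|^{-4}$ for $|x|\ge3$. Hence $|\partial(y-x)|\lesssim\varepsilon M_0|x|^{-3}$ there. Morrey's inequality for $|\nabla y^i|$ on $B_3$ gives $M_0\le1+C\varepsilon M_0$, so $M_0\le2$. The same inequality then gives
$$|\langle\nabla y^i,\nabla y^j\rangle-\delta^{ij}|\lesssim\varepsilon(1+|x|)^{-3}.$$

Thus $y$ is a proper local diffeomorphism of $\mathbb R^3$, and hence a global one. In these coordinates $\Gamma^l_{ij}=-\nabla^2_{ij}y^l$, so
$$\|g-\delta\|_{H^2}+\|k\|_{H^1}\lesssim\varepsilon.$$
Theorem 1 produces $u=y\cdot\omega+v$, and $u-x\cdot\omega\to0$.

**The estimates of [S1].** Theorem 1(a) and (b) give the bound on $\operatorname{tr}\chi$, the bounds on $\partial_\omega N$ and $\partial_\omega^2N$, and the local bound on $\partial_\omega^3u$. The remaining assertions of [S1, Theorems 2.4–2.6] are $O(\varepsilon)$ bounds in the following spaces:

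1. $a-1\in L^\infty\cap L^\infty_uL^2$, $\ \nabla a\in L^\infty_uL^2$, $\ \nabla_Na\in L^\infty_uL^4$, $\ \bar\nabla\nabla a\in L^2$, $\ \nabla_N^2a\in L^2_uH^{-1/2}$.
2. $\partial_\omega a\in L^\infty$, $\ \bar\nabla\partial_\omega a\in L^\infty_uL^2$, $\ \nabla_N\partial_\omega a\in L^2_uH^{1/2}\cap L^\infty_uH^{-1/2}$.
3. $\partial_\omega^2a\in L^2_uH^{3/2}\cap L^\infty_uH^{1/2}$, $\ \nabla_N\partial_\omega^2a\in L^2_uH^{-1/2}$.
4. $\nabla\theta,\ \nabla\partial_\omega\theta,\ \nabla\partial_\omega^2\theta,\ \bar\nabla^2\partial_\omega a,\ K\in L^2$, $\ \nabla_N^2\partial_\omega a\in L^2_uH^{-3/2}$.

In [S1] the $H^s(L)$ norms are defined through the $Q_j$. For $|s|<2$ they are bounded by ours, by the spectral theorem.

Since $g-\delta\in L^2$, estimate (6.1) improves to
$$\|a-1\|_{H^2}+\|\partial_\omega a\|_{H^{7/4}}+\|\partial_\omega^2a\|_{H^{3/2}}\lesssim\varepsilon .$$
Together with (F2), (4.10) and (4.11), these three bounds give items 1, 2 and 3 respectively. Item 4 follows from Theorem 1(d) and the Gauss equation, which gives $|K|\lesssim|\mathrm{Ric}|+|\theta|^2$. ∎

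## 8. Proof of Theorem 3

We may assume $10<s<11$. Let $\kappa=(s-10)/10$, let $\alpha\to0$, and put
$$r=\alpha^{5+3\kappa},\qquad\Lambda=\alpha^{-\kappa}.$$
We construct data for each $\alpha$, and show that phases satisfying (1.3) cannot exist along a sequence $\alpha\to0$. Constants may now depend on $s$ and $M$. Write $x=(x',x_3)$, and let $A,B\in\{1,2\}$.

### Step 1. A profile

For $\Psi\in C_c^\infty(\mathbb R^3)$, put $X=(-\partial_2\Psi,\partial_1\Psi)$ and
$$T_{AB}=-\partial_3(\partial_AX_B+\partial_BX_A),\qquad T_{A3}=(\partial_1^2+\partial_2^2)X_A.$$
Then $T_{AA}=0$, $\partial_AT_{A3}=0$ and $\partial_BT_{AB}+\partial_3T_{A3}=0$. Define
$$\Sigma_t(y')=(t^2T_{22}-2tT_{23})(y',ty_2),$$
$$\mathcal G(y')=\frac1{2\pi}\log\frac{|y'-e_1||y'+e_1|}{|y'|^2},\qquad\Theta(t)=\int_{\mathbb R^2}\mathcal G\,\Sigma_t .$$

Choose $y^*\in\mathbb R^2$ with $y_2^*>0$ and $\partial_1\partial_2\mathcal G(y^*)\ne0$. Take $\Psi=(y_2-y_3)\Psi_0$, where $\Psi_0\ge0$ is a bump function with small support centred at $(y^*,y^*_2)$.

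For small $t$, the plane $y_3=ty_2$ misses this support. For $t=1$,
$$\Sigma_1=-2\partial_1\big(\partial_1^2+(\partial_2+\partial_3)\partial_2\big)\Psi\big|_{y_3=y_2}=-2\partial_1\partial_2\big[\Psi_0(y',y_2)\big].$$
Integrating by parts, we conclude that
$$\Theta=0\text{ near }t=0,\qquad\Theta(1)\ne0. \tag{8.1}$$

### Step 2. Vacuum data

With $y=(x'/r,\ x_3/(\alpha r))$, set
$$\sigma_{AB}=\Lambda\alpha^{-2}T_{AB}(y),\qquad\sigma_{A3}=\Lambda\alpha^{-1}T_{A3}(y),\qquad\sigma_{33}=0.$$
This symmetric tensor is trace free and divergence free, and
$$\|\sigma\|_{H^1}\lesssim\Lambda\alpha^{-2}(\alpha r)^{-1}(\alpha r^3)^{1/2}=\alpha^{\kappa/2}.$$

Solve the Lichnerowicz equation $-8\Delta\phi=|\sigma|^2\phi^{-7}$, with $\phi\ge1$ and $\phi\to1$, by contraction in $L^\infty$. Hardy's and Sobolev's inequalities, applied to the Newtonian potential, give
$$\|\phi-1\|_\infty+\|\partial\phi\|_\infty+\|\partial\phi\|_{H^1}\lesssim\|\sigma\|_{H^1}^2\to0.$$
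Then $g=\phi^4\delta$ and $k=\phi^{-2}\sigma$ are smooth maximal vacuum data. They satisfy (1.2) for small $\alpha$.

A surface with Euclidean unit normal $\mathbf n$ and Euclidean mean curvature $H$ has
$$\phi^2\operatorname{tr}\chi=H+4\,\mathbf n\cdot\partial\log\phi-\phi^{-4}\sigma(\mathbf n,\mathbf n). \tag{8.2}$$

### Step 3. The leaves through the origin

Suppose that $u$ satisfies (1.3). Parametrize $\omega$ near $e_3$ by $|\omega_1|,|\omega_2|\le3\eta$. Over $|x'|\le1/2$, the leaf through $0$ is a graph $x_3=z_\omega(x')$, with $z(0)=0$ and $|\partial z|\le C\eta$ for an absolute constant $C$.

Put $\tilde n=(-\partial z,1)$. By (8.2),
$$-\Big(\delta_{AB}-\frac{\partial_Az\,\partial_Bz}{|\tilde n|^2}\Big)\partial_A\partial_Bz=\frac{\sigma(\tilde n,\tilde n)}{\phi^4|\tilde n|}+O(1). \tag{8.3}$$
The first term on the right is supported in $|x'|\le Cr$, and its $L^4$ norm is $O(\Lambda\alpha^{-2}r^{1/2})=o(1)$.

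Fix $\eta$ so small that the interior $W^{2,4}$ estimate for the Laplacian applies to (8.3) by perturbation. Then
$$\|\partial z\|_{C^{1/2}(|x'|\le1/4)}\lesssim1. \tag{8.4}$$

**Claim.** *If $\partial z(0)/\alpha\to(0,t)$ along a sequence $\alpha\to0$, then*
$$\frac{z(re_1)+z(-re_1)}{\Lambda r^2}\to-\Theta(t). \tag{8.5}$$

To prove this, note that $r^{1/2}=o(\alpha)$. By (8.4), $\partial z(ry')/\alpha\to(0,t)$ and $z(ry')/(\alpha r)\to ty_2$, locally uniformly in $y'$. The right side of (8.3), evaluated at $ry'$ and divided by $\Lambda$, therefore converges uniformly to $\Sigma_t(y')$.

Fix $p>2$ so large that $\Lambda r^{2/p}\ge1$. By (8.4), the coefficients of (8.3) are uniformly Hölder continuous. The interior $W^{2,p}$ estimate [GT, Theorem 9.11] gives
$$\|\partial^2z\|_{L^p(|x'|\le1/8)}\lesssim\Lambda r^{2/p}.$$
Consider
$$Z(y')=\frac{z(ry')-ry'\cdot\partial z(0)}{\Lambda r^2}.$$
These functions satisfy $Z(0)=0$, $\partial Z(0)=0$ and $\|\partial^2Z\|_{L^p(|y'|\le1/(8r))}\lesssim1$. They are precompact in $C^1_{\rm loc}$.

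Any limit solves $-\Delta Z=\Sigma_t$ on $\mathbb R^2$ and has $\partial^2Z\in L^p(\mathbb R^2)$. Thus $Z+\frac1{2\pi}\log|\cdot|*\Sigma_t$ is harmonic with Hessian in $L^p$, and so it is affine. Taking the second difference at $-e_1,0,e_1$ proves (8.5).

### Step 4. A curve of directions

Define
$$w_\pm(\omega)=\pm\frac{u(\pm re_1,\omega)-u(0,\omega)}r .$$
By (1.3),
$$|w_\pm-\omega_1|\le\eta,\qquad\partial_\omega w_\pm=(1,0)+O(\eta),\qquad\|w_\pm\|_{C^s}\lesssim1/r.$$
The set $\{w_+=0\}$ is therefore a graph $\omega_1=h(\omega_2)$, with $|h|\le\eta$ and $h'=O(\eta)$. On this curve $z_\omega(re_1)=0$. Rolle's theorem and (8.4) give $\partial_1z_\omega(0)=o(\alpha)$.

The other slope is $\partial_2z_\omega(0)=-(\partial_2u/\partial_3u)(0,\omega)$. By (1.3), its derivative along the curve is $-1+O(\eta)$, and it vanishes at a point $\omega^*$ with $|\omega_2^*|\le\eta$.

For $0\le t\le2$, let $\omega(t)$ be the point of the curve with $\omega_2=\omega_2^*-\alpha t$. Put
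$$\zeta(t)=\frac{\partial_2z_{\omega(t)}(0)}\alpha,\qquad Y(t)=\frac{w_-(\omega(t))}{\Lambda r}.$$
Then $\zeta(0)=0$ and $1/2\le\zeta'\le2$.

By the mean value theorem in $x_3$, the quantity $rw_-$ equals $z(-re_1)$ times a value of $\partial_3u$, which lies in $[1/2,2]$. Hence (8.5) and compactness give, uniformly on $[0,2]$,
$$\tfrac12|\Theta(\zeta(t))|-o(1)\le|Y(t)|\le2|\Theta(\zeta(t))|+o(1). \tag{8.6}$$

### Step 5. The contradiction

Let $[\cdot]_s$ denote the $(s-10)$-Hölder seminorm of the tenth derivatives. Put $\ell=r^{1/(s-1)}$, so that $\alpha\ll\ell\ll1$. On the unit disc, consider the functions
$$\xi\mapsto\frac{w_\pm(\omega^*+\ell\xi)-w_\pm(\omega^*)}\ell .$$
They vanish at $0$, have gradient $(1,0)+O(\eta)$, and satisfy $[\cdot]_s\lesssim\ell^{s-1}/r=1$. By interpolation, they are bounded in $C^s$.

By the implicit function theorem, the rescaled curve is bounded in $C^s$ for $|\xi_2|\le1/2$. So is the restriction to it of the rescaled $w_-$. Scaling back gives $[w_-(h(\cdot),\cdot)]_s\lesssim1/r$ on $|\omega_2-\omega_2^*|\le\ell/2$. Therefore
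$$[Y]_s\lesssim\frac{\alpha^s}{\Lambda r^2}=\alpha^{5\kappa}\to0 .$$

The functions $Y$ are bounded by (8.6). A subsequence thus converges uniformly on $[0,2]$ to a polynomial of degree at most $10$. By (8.1) and (8.6), this polynomial vanishes on an interval starting at $0$, so it is identically zero.

However, $\zeta$ takes the value $1$ on $[0,2]$, so (8.6) gives
$$\sup|Y|\ge\tfrac12|\Theta(1)|-o(1).$$
Since $\Theta(1)\ne0$, this is a contradiction, and Theorem 3 is proved. ∎

The argument uses the data only in $B_1$. Cutting off $\phi-1$ in $1\le|x|\le2$ gives maximal data that satisfy (1.1), are vacuum in $B_1$, and have $\mathcal D\to0$. The exponent $10$ is therefore also sharp in the class considered in [S1].
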